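\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\begin{abstract}
We determine the normal subgroups of the automorphism group of Hall's universal locally finite group $H$: they are $\{1\}$, $Inn(H)$ and $Aut(H)$. In particular, $Aut(H)/Inn(H)$ is simple. We show that if $f$ is any non-inner automorphism, then every automorphism of $H$ is a product of four conjugates of $f$ and $f^{-1}$, and that the number four is optimal. Finally, we show that twenty conjugates of $f$ suffice when inverses are not allowed. This strengthens the theorem of Paolini and Shelah that $Inn(H)$ is the locally finite radical of $Aut(H)$.
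\end{abstract}

\title[The normal subgroups of $Aut(H)$]{The Normal Subgroups of the Automorphism Group of Hall's Universal Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By \cite{hall} there is, up to isomorphism, exactly one countable locally finite group $H$ such that:
\begin{enumerate}[(A)]
\item each finite group is isomorphic to a subgroup of $H$;
\item each isomorphism between finite subgroups of $H$ is induced by an inner automorphism of $H$.
\end{enumerate}
This is \emph{Hall's universal group}. It is known that $Aut(H)$ has ample generics \cite{PS, song} and the strong small index property \cite{PS}. Concerning normal subgroups, Paolini and Shelah \cite[Theorem 3]{PS} answered a question of Roseblade, recorded in \cite{hickin}, by showing that no locally finite normal subgroup of $Aut(H)$ properly contains $Inn(H)$. To our knowledge this is the strongest earlier result on the subject. We prove the following.

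\begin{theorem}\label{simple}
The only normal subgroups of $Aut(H)$ are $\{1\}$, $Inn(H)$ and $Aut(H)$. In particular, $Aut(H)/Inn(H)$ is simple.
\end{theorem}

\begin{theorem}\label{four}
If $\cC$ is the conjugacy class of a non-inner automorphism of $H$, then $Aut(H) = \cC\,\cC^{-1}\cC\,\cC^{-1}$.
\end{theorem}

\begin{theorem}\label{sharp}
The number four is optimal. There is a non-inner $f \in Aut(H)$ such that no inner automorphism of order $2$ is a product of at most three conjugates of $f$ and $f^{-1}$.
\end{theorem}

\begin{theorem}\label{positive}
If $\cC$ is the conjugacy class of a non-inner automorphism of $H$, then $1 \in \cC^{10}$ and $Aut(H) = \cC^{20}$.
\end{theorem}

Since $Aut(H)$ is not locally finite, Theorem \ref{simple} contains \cite[Theorem 3]{PS}. We do not claim that the constants in Theorem \ref{positive} are optimal. Our results place the least $N$ such that always $Aut(H) = \cC^N$ between $4$ and $20$.

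Theorems \ref{simple}--\ref{sharp} are the analogues for $H$ of the Schreier--Ulam theorem on $Sym(\omega)$ and of its sharp form, due to Bertram and Moran, where the optimal number of conjugates is also four (see \cite{bertram, DG}). For many homogeneous structures, simplicity results are obtained from free amalgamation or from a stationary independence relation \cite{MT, TZ}. We use neither. Instead, we write an automorphism as a product of two infinite products of commuting inner automorphisms. This is modelled on the factorization of a permutation of $\omega$ into two permutations preserving partitions into finite intervals (see e.g. \cite{BS}). The main work is to control the orders of the inner automorphisms involved.

The proofs of Theorems \ref{simple} and \ref{four} are elementary. Theorem \ref{sharp} uses the omnipotence of virtually free groups \cite{BW}, and Theorem \ref{positive} uses Agol's theorem \cite{agol}.

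\section{Non-Inner Automorphisms of $H$}

In this section we show that a non-inner automorphism can be made to move finite subgroups off themselves (Lemma \ref{move}), and we deduce that it has commutators of large order (Lemma \ref{supply}).

We write $K \leq_{fin} H$ when $K$ is a finite subgroup of $H$, and $\C(K)$ for its centralizer in $H$. An embedding is \emph{over $K$} if it is the identity on $K$. We let $\square_c(x) = cxc^{-1}$ and $[x,y] = xyx^{-1}y^{-1}$. If a group $K$ acts freely on a set and $x,y$ lie in different orbits, then $(x\ y)_K$ is the involution exchanging $kx$ and $ky$ for each $k \in K$. It commutes with $K$.

\begin{fact}[\cite{hall}]\label{hallfact}
\begin{enumerate}[(1)]
\item If $K \leq L$ are finite groups, then every embedding of $K$ into $H$ extends to $L$.
\item $H$ is simple, and for every $m \geq 2$ each element of $H$ is a product of two elements of order $m$.
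\end{enumerate}
\end{fact}

In particular, every $K \leq_{fin} H$ lies in a finite symmetric subgroup of $H$, and so in a centerless finite subgroup.

\begin{fact}[{\cite[II.2.6]{serre}}]\label{amalgam}
An amalgamated free product of two finite groups is virtually free, and hence residually finite.
\end{fact}

It follows that if $K \leq E \leq_{fin} H$ and $L \geq K$ is finite, then $L$ embeds into $H$ over $K$ with image meeting $E$ exactly in $K$. We call this \emph{disjoint amalgamation}. By (B), it gives
\begin{equation}\label{intersect}
\bigcap_{t \in \C(K)} tLt^{-1} = K \qquad \text{whenever } K \leq L \leq_{fin} H.
\end{equation}

\begin{lemma}\label{inner}
Let $A \leq_{fin} H$. If $f \in Aut(H)$ fixes every involution of $\C(A)$, then $f$ is inner.
\end{lemma}

\begin{proof}
Let $A \leq D \leq_{fin} H$. Given $y \notin D$, let $E = \langle D, y \rangle$, and embed the wreath product $\mathbb{Z}_2^{E/D} \rtimes E$ into $H$ over $E$. The involution $t$ in the coordinate $D$ commutes with $D$ but not with $y$. As $f(t) = t$, it commutes with $f(D)$, and so $y \notin f(D)$. Hence $f(D) = D$.

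Suppose now that $|D| > 6$ and $[D:A] \geq 3$. Embed $S = Sym(D)$ into $H$ over $D$, where $D$ acts by left multiplication. By the above $f(S) = S$, so $f$ acts on $S$ as conjugation by some $\sigma \in S$. This $\sigma$ commutes with every $(x\ y)_A$, and so preserves every union of two $A$-orbits. It therefore preserves every $A$-orbit, say $\sigma(x) = a_x x$ with $a_x \in A$. Commuting with $(x\ y)_A$ gives $a_x = a_y$. Thus $a_x$ is constant, that is, $\sigma \in A$. So on every large enough finite subgroup $f$ agrees with $\square_a$ for some $a \in A$. Since $A$ is finite, $f$ is inner.
\end{proof}

The next lemma is a locally finite counterpart of a lemma of Hickin on algebraically closed groups, which is quoted in \cite[Section 4]{PS}.

\begin{lemma}\label{move}
Let $f \in Aut(H)$ be non-inner, $E \leq_{fin} H$, and $M \geq E$ a finite group. Then $M$ can be embedded into $H$ over $E$ so that, identifying $M$ with its image,
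$$M \cap f^{-1}(M) = E \cap f^{-1}(E).$$
\end{lemma}

\begin{proof}
We begin with a single element.

\smallskip\noindent
{\bf Claim.} If $K \leq N \leq_{fin} H$ and $b \in N - K$, then $f(tbt^{-1}) \notin tNt^{-1}$ for some $t \in \C(K)$.

\smallskip\noindent
\emph{Proof of the claim.} Suppose not. Let $O = \{tbt^{-1} : t \in \C(K)\}$ and $L = \langle O \rangle$, so that $\C(K)$ normalizes $L$. We first show that $f(y) \in \langle K, y \rangle$ for $y \in L$. Write $y$ as a product of elements $t_i b^{\pm 1} t_i^{-1}$ with $t_i \in \C(K)$, and let $N'$ be generated by the groups $t_i N t_i^{-1}$. If $t \in \C(\langle K, y \rangle)$, then $y$ is also the corresponding product with $tt_i$ in place of $t_i$, and so $f(y) \in tN't^{-1}$. Now apply (\ref{intersect}).

Choose centerless $A, A' \leq_{fin} H$ with $K \leq A$ and $\langle A, f^{-1}(A) \rangle \leq A'$. By disjoint amalgamation there is $b' \in O - A'$. Let $D = \langle A', b' \rangle$, let $P$ be dihedral of order $8$, and embed $P^{D/A'} \rtimes D$ into $H$ over $D$. Take non-commuting $s,t$ in the coordinate $A'$. Then $s,t \in \C(A')$, and $b't^{-1}b'^{-1}$ lies in a different coordinate. Hence the involution $[s,t] = [s,[t,b']]$ belongs to $L \cap \C(A')$. As $A'$ is centerless, all involutions of $\C(A')$ are conjugate under $\C(A')$, by (B). So each such involution $y$ is in $L$, and thus $f(y) \in A \times \langle y \rangle$. But $f(y)$ centralizes $A$, since $y$ centralizes $f^{-1}(A)$. Therefore $f(y) = y$, and Lemma \ref{inner} gives a contradiction. This proves the claim.

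\smallskip
We prove the lemma by induction on $[M:E]$, the case $M = E$ being trivial. Let $M' \geq E$ be a maximal subgroup of $M$, and embed $M'$ by the inductive hypothesis. Let $K = \langle M', f(M') \rangle$, and embed $M$ over $M'$ so that $M \cap K = M'$. Apply the claim with $N = \langle M, K \rangle$ and any $b \in M - M'$, and replace $M$ by $tMt^{-1}$. We still have $M \cap K = M'$, and now $M \cap f^{-1}(\langle M, K \rangle)$ is a proper subgroup of $M$ containing $M'$. So it equals $M'$. Consequently, if $y, f(y) \in M$, then $y \in M'$ and $f(y) \in M \cap K = M'$. Hence $M \cap f^{-1}(M) = M' \cap f^{-1}(M') = E \cap f^{-1}(E)$.
\end{proof}

\begin{lemma}\label{supply}
If $f \in Aut(H)$ is non-inner and $A \leq_{fin} H$, then the elements $f(h)h^{-1}$, for $h \in \C(A)$, have unbounded orders.
\end{lemma}

\begin{proof}
We repeatedly extend an isomorphism $\eta : D \to R$ between finite subgroups of $H$, starting from $id_A$ and from some $x_0 \notin A$. Suppose that $x_0, \dots, x_{i-1} \in R$ and $x_i \notin R$. By Lemma \ref{move} for $f^{-1}$, extend $\eta$ to $D_1 \to R_1 = \langle R, x_i \rangle$ so that $y = \eta^{-1}(x_i)$ satisfies $f^{-1}(y) \notin D_1$. By Lemma \ref{move} for $f$, extend it further to $\langle D_1, f^{-1}(y) \rangle \to R_2$ so that $x_{i+1} = f\eta f^{-1}(y) \notin R_2$.

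After $n$ steps, choose $h \in \C(A)$ inducing $\eta$. The elements $x_0, \dots, x_n$ are distinct, and $\square_{f(h)h^{-1}} = f \square_h f^{-1} \square_h^{-1}$ maps $x_i$ to $x_{i+1}$ for $i < n$. So $f(h)h^{-1}$ has order greater than $n$.
\end{proof}

\section{$Aut(H)/Inn(H)$ is Simple}\label{secsimple}

In this section we prove Theorems \ref{simple} and \ref{four}. We need to realize certain finite partial automorphisms by elements of any prescribed large order. The first ingredient is the following lemma. Its analogue for pointwise stabilizers in $Aut(H)$ follows from \cite[Theorem 1]{PS}.

\begin{lemma}\label{generate}
If $B_1, B_2 \leq_{fin} H$, then $\C(B_1)$ and $\C(B_2)$ generate $\C(B_1 \cap B_2)$.
\end{lemma}

\begin{proof}
Let $L = \langle \C(B_1), \C(B_2) \rangle$, $A = B_1 \cap B_2$ and $s \in \C(A)$. Let $D = \langle B_1, B_2, s \rangle$ and $n = 3|D|$. Let $\Omega$ be the disjoint union of regular $D$-sets $\Omega_1, \dots, \Omega_n$, and embed $Sym(\Omega)$ into $H$ over $D$.

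If $x,y,z$ lie in three different $\Omega_i$, then the supports of $(x\ y)_{B_1}$ and $(x\ z)_{B_2}$ meet exactly in $Ax$. So the commutator of these two involutions is, up to inversion, the permutation with cycles $(ax\ ay\ az)$ for $a \in A$. Taking products, $L$ contains every permutation of order $3$ which commutes with $A$, permutes three of the $\Omega_i$ cyclically, and fixes all other points.

Let $s_i$ act as $s$ on $\Omega_i$ and trivially elsewhere. For $i \neq 1$, choose such a permutation $\rho$ which commutes with $D$ and maps $\Omega_1$ to $\Omega_i$. Both $\rho$ and $s_1 \rho s_1^{-1}$ lie in $L$, and hence so does $[s_1, \rho] = s_1 s_i^{-1}$. Since $s_1^n = 1$, we get $s = \prod_i (s_i s_1^{-1}) \in L$.
\end{proof}

\begin{definition}
Let $r \in Aut(H)$ and $B \leq_{fin} H$.
\begin{enumerate}[(1)]
\item We say that $r$ is \emph{short on $B$} if $y, r(y), r^2(y) \in B$ implies $r(y) = y$.
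\item An integer $m \geq 2$ is \emph{good for $(r,B)$} if, for every $E \leq_{fin} H$ containing $B$ and $r(B)$, there is $c \in H$ of order $m$ such that $\square_c \restriction B = r \restriction B$ and $E \cap c^{-1}Ec = B$.
\end{enumerate}
\end{definition}

Notice that $r$ is short on $B$ if and only if $r^{-1}$ is.

Suppose that $r$ is short on $B$. Let $A = \{y \in B : r(y) = y\}$ and $D = \langle B, r(B) \rangle$. We define a directed graph $\mathcal{G}(r,B)$. Its vertices are the embeddings $B \to H$ over $A$. Its edges are the embeddings $\delta : D \to H$ over $A$, where $\delta$ goes from $\delta \restriction B$ to $\delta r \restriction B$. The group $\C(A)$ acts on this graph by conjugation, and by (B) it is transitive on edges. All walks are directed. A walk $(\delta_0, \delta_1)$ of length two is \emph{disjoint} if $\delta_0(D) \cap \delta_1(D) = \delta_1(B)$. By disjoint amalgamation there is a disjoint walk with $\delta_0 = id_D$.

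\begin{lemma}\label{walk}
Let $r$ be short on $B$.
\begin{enumerate}[(1)]
\item If $\beta_0, \beta_1, \beta_2$ are the vertices of a disjoint walk, then $\beta_0(B) \cap \beta_2(B) = A$.
\item If a closed walk of length $m$ begins with a disjoint walk, then $m$ is good for $(r,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\beta_0(y_0) = \beta_2(y_2)$. This element lies in $\delta_0(D) \cap \delta_1(D)$, so it equals $\beta_1(y_1)$ for some $y_1 \in B$. Injectivity of $\delta_0$ and $\delta_1$ gives $y_0 = r(y_1)$ and $y_1 = r(y_2)$. As $r$ is short, $y_2 \in A$.

\smallskip\noindent
(2) Let the edges be $\delta_i$, for $i \in \mathbb{Z}_m$, and let $V \leq_{fin} H$ contain their images. Let $W = V^m \rtimes \langle c \rangle$, where $c$ has order $m$ and $c(v_i)_i c^{-1} = (v_{i+1})_i$. Identify $D$ with a subgroup of $V^m$ via $y \mapsto (\delta_i(y))_i$. For $y \in B$ we have $\delta_{i+1}(y) = \delta_i(r(y))$, and so $cyc^{-1} = r(y)$. Conversely, if $y, cyc^{-1} \in D$, then $\delta_1(y) \in \delta_0(D)$, and so $y \in B$.

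Now let $D \leq E \leq_{fin} H$ and work in $E *_D W$. For $y \in E - D$, the word $cyc^{-1}$ is reduced of length three, so it is not in $E$. Hence $E \cap c^{-1}Ec = B$. By Fact \ref{amalgam} there is a finite quotient which is injective on the finite set $E \cup W \cup cEc^{-1}$. Embed this quotient into $H$ over $E$.
\end{proof}

\begin{proposition}\label{roots}
If $r$ is short on $B$, then all sufficiently large integers are good for $(r,B)$.
\end{proposition}

\begin{proof}
Fix a disjoint walk with $\delta_0 = id_D$ and vertices $\beta_0, \beta_1, \beta_2$. Let $X$ be the connected component of $\mathcal{G}(r,B)$ containing it. Choose $s \in \C(A)$ inducing $r$ on $B$. Since $s$ has finite order, the edges $\square_s^i \delta_0$ form a closed walk. So every edge lies on a closed walk, and $X$ is strongly connected.

Let $\nu$ be the greatest common divisor of the lengths of the closed walks at $\beta_0$. For a vertex $\beta$ of $X$, let $\lambda(\beta) \in \mathbb{Z}_\nu$ be the length of any walk from $\beta_0$ to $\beta$. This is well defined, and it increases by $1$ along each edge. Hence, if $t \in \C(A)$ preserves $X$, then $\chi(t) = \lambda(\square_t \beta) - \lambda(\beta)$ does not depend on $\beta$. Thus $\chi$ is a homomorphism from the stabilizer of $X$ to $\mathbb{Z}_\nu$, and $\chi(s) = 1$.

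The groups $\C(\beta_0(B))$ and $\C(\beta_2(B))$ each fix a vertex of $X$, so they lie in the kernel of $\chi$. By Lemmas \ref{generate} and \ref{walk}(1) they generate $\C(A)$, which contains $s$. Therefore $\nu = 1$, and there are closed walks at $\beta_0$ of all sufficiently large lengths. Extend our disjoint walk to a closed walk, append these, and apply Lemma \ref{walk}(2).
\end{proof}

Suppose that $t_0, t_1, \dots \in H$ commute pairwise, and that each element of $H$ commutes with all but finitely many of them. Then the maps $\square_{t_0 \cdots t_k}$ and their inverses converge pointwise. The limit is an automorphism, which we denote by $\prod_k \square_{t_k}$.

\begin{proof}[Proof of Theorem \ref{four}]
Let $f \in \cC$ and $g \in Aut(H)$. By Lemma \ref{supply}, some $f(h)h^{-1}$ has order $m \geq 2$, and $\square_{f(h)h^{-1}} = [f, \square_h] \in \cC\,\cC^{-1}$. All elements of order $m$ are conjugate, so Fact \ref{hallfact}(2) settles the case where $g$ is inner. Assume then that $g$ is non-inner.

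Let $H = \{d_n : n < \omega\}$, $r_0 = g$ and $B_{-1} = B_0 = \{1\}$. Let $\alpha_{-2}$ and $\alpha_{-1}$ be the identity on $\{1\}$. By induction on $n < \omega$ we choose $c_n, h_n \in H$, a centerless $B_{n+1} \leq_{fin} H$, and an embedding $\alpha_n : B_{n+1} \to H$ such that:
\begin{enumerate}[(i)]
\item $B_{n+1}$ contains $B_n$, $c_n$ and $d_n$;
\item $\square_{c_n}$ agrees with $r_n$ on $B_n$;
\item $r_{n+1} := r_n^{-1}\square_{c_n}$ is short on $B_{n+1}$;
\item $\alpha_n$ extends $\alpha_{n-2}$, and its range contains $h_n, f(h_n), d_0, \dots, d_n$;
\item $\alpha_n(c_n) = f(h_n)h_n^{-1}$, and $h_n, f(h_n)$ centralize the range of $\alpha_{n-2}$.
\end{enumerate}
At stage $n$ we know that $r_n$ is non-inner, is short on $B_n$, and fixes $B_{n-1}$ pointwise.

\smallskip\noindent
\emph{The construction.} Let $R$ be the range of $\alpha_{n-2}$. By Lemma \ref{supply} and Proposition \ref{roots}, there is $h_n \in \C(\langle R, f^{-1}(R) \rangle)$ such that the order $m$ of $f(h_n)h_n^{-1}$ is good for $(r_n, B_n)$. Let $E = \langle B_n, r_n(B_n), d_n \rangle$. Choose $c$ of order $m$ with
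\begin{equation}\label{choicec}
\square_c \restriction B_n = r_n \restriction B_n \quad \text{and} \quad E \cap c^{-1}Ec = B_n.
\end{equation}
The element $c$ centralizes the centerless group $B_{n-1}$, and $f(h_n)h_n^{-1}$ centralizes $R \cong B_{n-1}$. So $\alpha_{n-2}$ extends to an embedding $\alpha : \langle E, c \rangle \to H$ with $\alpha(c) = f(h_n)h_n^{-1}$. Let $M \leq_{fin} H$ be centerless and contain the range of $\alpha$ and the elements listed in (iv). Regard $M$ as an overgroup of $E$ via $\alpha$. By Lemma \ref{move} there is an embedding $j : M \to H$ such that $j\alpha \restriction E = id_E$ and $B_{n+1} := j(M)$ satisfies
\begin{equation}\label{choiceB}
B_{n+1} \cap r_n^{-1}(B_{n+1}) = E \cap r_n^{-1}(E).
\end{equation}
Let $c_n = j\alpha(c)$ and $\alpha_n = j^{-1}$. Then (\ref{choicec}) holds with $c_n$ in place of $c$, and only (iii) remains to be checked.

Let $r = r_{n+1}^{-1} = \square_{c_n}^{-1} r_n$, and suppose that $y, r(y), r^2(y) \in B_{n+1}$. For $z \in \{y, r(y)\}$ we have $r_n(z) = c_n r(z) c_n^{-1} \in B_{n+1}$, and so $z, r_n(z) \in E$ by (\ref{choiceB}). In particular, both $r(y)$ and $c_n r(y) c_n^{-1} = r_n(y)$ lie in $E$. By (\ref{choicec}), $r(y) \in B_n$. As $r$ fixes $B_n$ pointwise, $r(y) = y$. This proves (iii).

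\smallskip\noindent
\emph{The limit.} We have $c_n \in B_{n+1} \cap \C(B_{n-1})$, and the $B_n$ exhaust $H$. So we can define
$$u = \prod_k \square_{c_{2k}} \qquad \text{and} \qquad v = \prod_k \square_{c_{2k+1}}.$$
Iterating the identity $r_n = \square_{c_n} r_{n+1}^{-1}$ gives
$$g = \square_{c_0 c_2 \cdots c_{2k-2}} \; r_{2k} \; \square_{c_1 c_3 \cdots c_{2k-1}}^{-1}.$$
Since $r_{2k}$ converges pointwise to the identity, $g = uv^{-1}$.

By (iv), $\theta = \bigcup_k \alpha_{2k}$ is an automorphism of $H$. By (iv) and (v), $\eta = \prod_k \square_{h_{2k}}$ is defined, and $h_{2k}, f(h_{2k})$ commute with $h_{2l}, f(h_{2l})$ for $k \neq l$. Therefore
$$\theta u \theta^{-1} = \prod_k \square_{f(h_{2k})h_{2k}^{-1}} = f \eta f^{-1} \eta^{-1}.$$
Hence $u \in \cC\,\cC^{-1}$. The same argument on the odd indices gives $v \in \cC\,\cC^{-1}$. This set is closed under inversion, so $g \in \cC\,\cC^{-1}\cC\,\cC^{-1}$.
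\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
A normal subgroup containing a non-inner automorphism is all of $Aut(H)$, by Theorem \ref{four}. Any other normal subgroup lies in the simple group $Inn(H) \cong H$.
\end{proof}

\section{Four Conjugates are Necessary}

In this section we prove Theorem \ref{sharp}. We build an automorphism $f$ which inverts many elements of order $3$, while for the other elements $x$ of order $3$ the pair $(x, f(x))$ carries an orientation. We first need a fact and a lemma on amalgams.

Two elements of infinite order in a group are \emph{independent} if no non-zero power of one is conjugate to a non-zero power of the other. Otherwise they are \emph{dependent}, and dependence is an equivalence relation. The following was proved by Wise for free groups.

\begin{fact}[{\cite[Theorem 4.3]{BW}}]\label{omni}
Let $\gamma_1, \dots, \gamma_n$ be pairwise independent elements of a finitely generated virtually free group $\Gamma$. There is $\kappa \geq 1$ such that, for all positive integers $k_1, \dots, k_n$, there is a finite quotient of $\Gamma$ in which each $\gamma_i$ has order $\kappa k_i$.
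\end{fact}

Let $\Gamma = B_1 *_K B_2$, with $B_1, B_2$ finite. It acts on its Bass--Serre tree \cite{serre}, preserving the two types of vertices. Let $e$ be the edge with stabilizer $K$, whose endpoint of type $i$ has stabilizer $B_i$. A cyclically reduced element $g_1 \cdots g_{2k}$ translates by $2k$ along its axis, which passes through the edges $e, g_1e, g_1g_2e, \dots$. If two elements are dependent, then the axis of one is a translate of the axis of the other.

\begin{lemma}\label{tree}
Let $N = 2|K|$ and $w(s,t) = (st)^N s t^{-1}$. If $u,u' \in B_1 - K$ and $v,v' \in B_2 - K$ have order $3$, then $w(u,v)$ and $w(v',u')$ are independent.
\end{lemma}

\begin{proof}
Call the axis of an element of translation length $2$ a \emph{$2$-line}. Two $2$-lines sharing $2|K|+1$ consecutive edges are equal. Indeed, let $g,h$ translate them by $2$ in the same direction. The elements $h^{-i}g^i$, for $0 \leq i \leq |K|$, all fix the first shared edge, so two of them coincide. Thus $g^i = h^i$ for some $i > 0$.

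The axes of $w(u,v)$ and of $uv$ both contain the segment $I$ with edges $e, ue, \dots, (uv)^N ue$. Just before $I$ they have the edges $ve$ and $v^{-1}e$, respectively. Just after $I$ they have the edges $(uv)^N uv^{-1}e$ and $(uv)^N uve$. Since $v^2 \notin K$, the two axes meet exactly in $I$. So the axis of $w(u,v)$ is tiled by segments with $2N+2$ edges, each of which is its intersection with a $2$-line and has endpoints of type $2$. Symmetrically, the axis of $w(v',u')$ has such a tiling with endpoints of type $1$.

If the two elements were dependent, one line would carry both tilings. Two tiles of different kinds would then share at least $N+1$ edges. Their $2$-lines would be equal, and hence so would the tiles. This contradicts the types of their endpoints.
\end{proof}

For $z$ of finite order, let $o(z)$ be the largest divisor of the order of $z$ which is prime to $3$.

\begin{definition}
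A \emph{condition} is a pair $(p,F)$, where $p : A \to A'$ is an isomorphism between finite subgroups of $H$ and $F$ is a finite set of positive integers containing $2$, such that:
\begin{enumerate}[(a)]
\item $o(z^{-1}p(z)) \notin F$ for every $z \in A$;
\item if $x,y \in A$ have order $3$ and are not inverted by $p$, and $\varepsilon = \pm 1$, then there is a group word $W$ with $o(W(x^\varepsilon, p(x))) \neq o(W(p(y), y))$.
\end{enumerate}
Conditions are ordered by inclusion in both coordinates.
\end{definition}

The pair $(id_{\{1\}}, \{2\})$ is a condition. If $(p,F)$ is a condition, then so is $(p^{-1},F)$: for (b), exchange the two variables and replace $x$ by $x^\varepsilon$.

\begin{lemma}\label{extend}
Let $(p,F)$ be a condition with $p : A \to A'$. Let $E \leq_{fin} H$ contain $A$, $A'$ and an involution $a$.
\begin{enumerate}[(1)]
\item Some condition extending $(p,F)$ inverts an element of order $3$ of $\C(E)$.
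\item Some condition $(p',F')$ extending $(p,F)$ has $E \leq dom(p')$, and satisfies $o(h^{-1}ap'(h)a) \in F'$ for some $h \in dom(p')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $x \in \C(E) - E$ of order $3$, and let $p'(zx^j) = p(z)x^{-j}$ for $z \in A$. The value of a word at $(zx^j, p'(zx^j))$ differs from its value at $(z,p(z))$ by a power of $x$, which does not affect $o$. If $zx^j$ has order $3$ and is not inverted by $p'$, then $z$ has order $3$ and is not inverted by $p$. So $(p',F)$ is a condition.

\smallskip\noindent
(2) By disjoint amalgamation and (B), choose $h \in H$ with $E \cap hEh^{-1} = \{1\}$. Let $B = \langle E, h \rangle$. Extend $p$ to an isomorphism $q$ from $B$ onto an abstract group $B' \geq A'$, and let $\Gamma = B *_{A'} B'$. Call $z \in B$ \emph{old} if $z \in A \cup A'$, and \emph{new} otherwise. If $z$ is new, then $z \in B - A'$ and $q(z) \in B' - A'$. With $w$ as in Lemma \ref{tree} for $K = A'$, consider the following finitely many elements of infinite order:
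\begin{enumerate}[(I)]
\item $w(x^{\pm 1}, q(x))$, for new $x$ of order $3$;
\item $w(q(y), y)$, for new $y$ of order $3$;
\item $z^{-1}q(z)$, for new $z$;
\item $w_0 = (ah^{-1}a)\,q(h)$.
\end{enumerate}
By Lemma \ref{tree}, each element of kind (I) is independent of each element of kind (II).

\smallskip\noindent
{\bf Claim.} The element $w_0$ is independent of each element of kind (III).

\smallskip\noindent
\emph{Proof of the claim.} A translate of the axis of $w_0$ contains the consecutive edges $ahae$, $e$, $q(h)e$. Up to translation and reversal, any three consecutive edges of the axis of $z^{-1}q(z)$ are $z^\varepsilon e$, $e$, $q(z)^\varepsilon e$, with $\varepsilon = \pm 1$. So dependence would give an element $p(y)$ of the stabilizer $A'$ of $e$, where $y \in A$, such that
$$aha \in p(y)z^\varepsilon A' \qquad \text{and} \qquad q(h) \in p(y)q(z)^\varepsilon A'.$$
The second relation says that $z^\varepsilon \in y^{-1}hA$. The first then gives $aha \in p(y)y^{-1}hE$, and so $yp(y)^{-1}a \in E \cap hEh^{-1} = \{1\}$. Thus $p(y)y^{-1} = a$ has order $2$, and so has its conjugate $y^{-1}p(y)$. This contradicts (a), and proves the claim.

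\smallskip
Fix a finite quotient $Q_0$ of $\Gamma$ which is injective on $B$ and $B'$. Choose representatives $\gamma_i$ for the dependence classes of the elements (I)--(IV), and let $\kappa$ be as in Fact \ref{omni}. Take distinct primes $\ell_0, \ell_1, \ell_2$ larger than $3$, $\kappa$, $|Q_0|$, $\max F$, and the absolute values of the exponents witnessing the dependences. Let $k_i$ be $\ell_0$, multiplied by $\ell_1$ if the class of $\gamma_i$ contains an element of kind (I), and by $\ell_2$ if it contains $w_0$. Take the product of $Q_0$ with the quotient given by Fact \ref{omni}, and embed it into $H$ over $B$. We obtain $\pi : \Gamma \to H$, which is the identity on $B$ and injective on $B'$, such that after applying $\pi$:
\begin{itemize}
\item $\ell_0$ divides the orders of all the elements (III);
\item $\ell_1$ divides the orders of all the elements (I), and of none of the elements (II);
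\item $\ell_2$ divides the order of $w_0$, and of none of the elements (III).
\end{itemize}
Let $p' = \pi q$ and $F' = F \cup \{o(\pi(w_0))\}$. Since $\pi(w_0)$ is conjugate to $h^{-1}ap'(h)a$, it remains to check that $(p',F')$ is a condition.

If $z$ is old, then $(z,p'(z))$ is the image of some $(z_0,p(z_0))$, with $z_0 \in A$, under an embedding of $B$ into $H$. This embedding is the identity if $z \in A$, and is $p'$ if $z = p(z_0)$. In particular, no $\ell_i$ divides the order of $\langle z, p'(z) \rangle$.

Clause (a) follows for old $z$ from this remark and (a) for $p$, and for new $z$ from the properties of $\ell_0$ and $\ell_2$. In (b), if $x$ is new, then $W = w$ works because of $\ell_1$. If $x$ is old and $y$ is new, then $W(s,t) = w(t,s)$ works for the same reason. If both are old, we use (b) for $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Build an increasing sequence of conditions $(p_n,F_n)$ by applying in turn Lemma \ref{extend}(1), Lemma \ref{extend}(2), and Lemma \ref{extend}(2) to the inverse condition. Let the groups $E$ exhaust $H$, and let $a$ run through all involutions of $H$ in the forward applications of (2). Then $f = \bigcup_n p_n$ is an automorphism of $H$. With $F = \bigcup_n F_n$, it satisfies (a), (b) and:
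\begin{enumerate}
\item[(c)] for every $E \leq_{fin} H$, $f$ inverts an element of order $3$ of $\C(E)$;
\item[(d)] for every involution $a$, there is $h$ with $o(h^{-1}\,\square_a f(h)) \in F$.
\end{enumerate}
By (c), $f$ is non-inner. By (b) with $x = y$ and $\varepsilon = 1$, it fixes no element of order $3$. Let $\cC$ be its conjugacy class.

\smallskip\noindent
{\bf Claim.} If $g_1,g_2 \in \cC$, $x$ has order $3$, and $g_1g_2(x) = x^\varepsilon$ with $\varepsilon = \pm 1$, then $g_2(x) = x^{-1}$ and $\varepsilon = 1$.

\smallskip\noindent
\emph{Proof of the claim.} Let $y = g_2(x)$. The pairs $(x,y)$ and $(y,x^\varepsilon)$ are images under automorphisms of pairs $(x_1,f(x_1))$ and $(x_2,f(x_2))$. If $y \notin \langle x \rangle$, then $f$ inverts neither $x_1$ nor $x_2$. But $(x_1^\varepsilon, f(x_1))$ and $(f(x_2),x_2)$ are both images of $(x^\varepsilon,y)$ under automorphisms, which contradicts (b). So $y \in \langle x \rangle$. As $f$ fixes no element of order $3$, we get $y = x^{-1}$ and $x^\varepsilon = y^{-1} = x$. This proves the claim.

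\smallskip
Let $a$ be an involution. Clearly $\square_a \notin \{1\} \cup \cC \cup \cC^{-1}$. A product of conjugacy classes does not depend on the order of the factors, and $\square_a = \square_a^{-1}$. So only three cases remain.

\smallskip\noindent
\emph{Case 1: $\square_a \in \cC\,\cC^{-1}$.} After conjugating, $\square_{a'}f \in \cC$ for some involution $a'$. The set $\{o(z^{-1}g(z)) : z \in H\}$ depends only on the conjugacy class of $g$. It misses $F$ for $g = f$ by (a), and meets $F$ for $g = \square_{a'}f$ by (d). This is a contradiction.

\smallskip\noindent
\emph{Case 2: $\square_a = g_1g_2$, with $g_1,g_2 \in \cC$.} By the claim, $g_2$ inverts every element of order $3$ of $\C(\langle a \rangle)$. This group contains $Alt(4)$, and so contains non-commuting $x,x'$ such that $x$, $x'$ and $xx'$ have order $3$. No automorphism inverts all three.

\smallskip\noindent
\emph{Case 3: $\square_a = g_1g_2g_3$, with $g_1,g_2 \in \cC$ and $g_3 \in \cC \cup \cC^{-1}$.} By (c), $g_3$ inverts some $x$ of order $3$ commuting with $a$. Then $g_1g_2(x) = x^{-1}$, contradicting the claim.
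\end{proof}

\section{Products of Conjugates without Inverses}

In this section we prove Theorem \ref{positive}, by replacing Proposition \ref{roots} with a uniform statement. The following lemma is a standard consequence of Agol's theorem. For acute-angled polygons it is due to Wise \cite{wise}. Agol's theorem is also used, through small cancellation theory, to produce finite subgroups of $H$ in \cite{SS}.

\begin{lemma}\label{pentagon}
Let $A \leq B$ and $P$ be finite groups. Let $\beta, \beta' : B \to P$ be embeddings which agree on $A$ and satisfy $\beta(B) \cap \beta'(B) = \beta(A)$. Then there are embeddings $\theta_i$, for $i \in \mathbb{Z}_5$, of $P$ into a common finite group such that $\theta_i \beta' = \theta_{i+1}\beta$.
\end{lemma}

\begin{proof}
Form a pentagon of groups with face group $A$, edge groups $B$ and vertex groups $P$, where the two inclusions at each vertex are $\beta$ and $\beta'$. Give it the metric of the regular right-angled hyperbolic pentagon. The link at a vertex of the local development is the bipartite coset graph of $\beta(B)$ and $\beta'(B)$ in $P$. By hypothesis it has no double edges, so its girth is at least $4$, and the local developments have curvature at most $-1$. By \cite[Theorem II.12.28]{BH}, the vertex groups embed into the direct limit $\Lambda$, which acts properly and cocompactly on a $CAT(-1)$ complex of pentagons. In particular $\Lambda$ is hyperbolic.

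Cut each pentagon into five squares. All links have girth at least $4$, so we obtain a $CAT(0)$ square complex. A hyperbolic group acting properly and cocompactly on a $CAT(0)$ cube complex is virtually special \cite[Theorem 1.1]{agol}, and hence residually finite \cite{HW}. Take a finite quotient of $\Lambda$ which is injective on the vertex groups.
\end{proof}

\begin{proposition}\label{ten}
If $r$ is short on $B$, then $10$ is good for $(r,B)$.
\end{proposition}

\begin{proof}
Take a disjoint walk in $\mathcal{G}(r,B)$ from $\beta_0$ to $\beta_2$. By Lemma \ref{walk}(1), Lemma \ref{pentagon} applies to $\beta_0$, $\beta_2$ and $P = \langle \beta_0(B), \beta_2(B) \rangle$. Embed the resulting finite group into $H$ over $A$. By (B), each $\theta_i$ is induced by some $t_i \in \C(A)$. The translates of our walk by $t_0, \dots, t_4$ are disjoint walks, and they fit together into a closed walk of length $10$. Apply Lemma \ref{walk}(2).
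\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $f \in \cC$. Run the construction in the proof of Theorem \ref{four} with $g = f$, keeping only (i)--(iii). At each stage take $c$ of order $10$, by Proposition \ref{ten}, and apply Lemma \ref{move} to $M = \langle E, c \rangle$. (The $B_n$ need no longer be centerless, since that was used only to define the $\alpha_n$.) We obtain $f = uv^{-1}$ with $u^{10} = v^{10} = 1$. Hence
$$1 = (u^{-1}f)^{10} = (u^{-1}fu)(u^{-2}fu^2) \cdots (u^{-10}fu^{10}) \in \cC^{10}.$$
Thus $\cC^{-1} \subseteq \cC^9$, and Theorem \ref{four} gives $Aut(H) = \cC^{20}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agol} I. Agol, \emph{The virtual Haken conjecture} (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. 18 (2013), 1045--1087.

\bibitem{BS} G. M. Bergman and S. Shelah, \emph{Closed subgroups of the infinite symmetric group}, Algebra Universalis 55 (2006), 137--173.

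\bibitem{bertram} E. A. Bertram, \emph{On a theorem of Schreier and Ulam for countable permutations}, J. Algebra 24 (1973), 316--322.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BW} M. R. Bridson and H. Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. 202 (2015), 839--874.

\bibitem{DG} M. Droste and R. G\"obel, \emph{Products of conjugate permutations}, Pacific J. Math. 94 (1981), 47--60.

\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{hall} P. Hall, \emph{Some constructions for locally finite groups}, J. London Math. Soc. 34 (1959), 305--319.

\bibitem{hickin} K. Hickin, \emph{Complete universal locally finite groups}, Trans. Amer. Math. Soc. 239 (1978), 213--227.

\bibitem{MT} D. Macpherson and K. Tent, \emph{Simplicity of some automorphism groups}, J. Algebra 342 (2011), 40--52.

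\bibitem{PS} G. Paolini and S. Shelah, \emph{The automorphism group of Hall's universal group}, Proc. Amer. Math. Soc. 146 (2018), 1439--1445.

\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{SS} R. Sklinos and S. Song, \emph{The random graph on Hall's universal group}, arXiv:2611.36370.

\bibitem{song} S. Song, \emph{Hall universal group has ample generic automorphisms}, arXiv:1703.06616.

\bibitem{TZ} K. Tent and M. Ziegler, \emph{On the isometry group of the Urysohn space}, J. London Math. Soc. 87 (2013), 289--303.

\bibitem{wise} D. T. Wise, \emph{The residual finiteness of negatively curved polygons of finite groups}, Invent. Math. 149 (2002), 579--617.

\end{thebibliography}

\end{document}
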